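\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\qed}{\hfill \rule{.5em}{1em}\par\medskip}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}

\begin{document}

\title{A Short Proof of Elizondo's Formula\\ for the Euler Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The effective $p$-cycles of a given homology class $\lambda$ on a complex
projective variety $X$ form a projective algebraic set $\Ch_\lambda$, the
restricted Chow variety. It is usually singular and reducible, yet its Euler
characteristic can sometimes be found exactly. Lawson and Yau \cite{LY} found
it for $\PP^n$ and $\PP^n\times\PP^m$. Elizondo \cite[Theorem 2.1]{El} then
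treated every $X$ with a linear action of a torus $T$ that leaves only finitely
many irreducible $p$-dimensional subvarieties $V_1,\dots,V_N$ invariant.
Writing $e_\lambda$ for the monomial attached to $\lambda$, his formula is
\begin{equation}\label{formula}
\sum_\lambda \chi(\Ch_\lambda)\,e_\lambda
 \;=\;\prod_{i=1}^{N}\frac{1}{1-e_{[V_i]}} .
\end{equation}

The right side counts invariant cycles, so the difficulty lies in the equality
\begin{equation}\label{fixed}
\chi(\Ch_\lambda)=\chi(\Ch_\lambda^T),
\end{equation}
where $\Ch_\lambda^T$ is the fixed set. Elizondo takes this from the theorem of
Lawson and Yau on weakly holomorphic circle actions on compact analytic spaces.
Several other routes are known. Bia{\l}ynicki-Birula's argument \cite{BB},
applied to Chow varieties by Hu \cite[Theorem 2.2 and \S4]{Hu2}, uses a
quotient of a dense open set, a rational point of its generic fibre, and
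noetherian induction. Elizondo and Kimura \cite[\S4]{EK} use Thomason's generic
slice theorem. These two methods also apply to invariants finer than $\chi$. In
topology one can use the multiplicativity of $\chi$ along orbits, as in
\cite[Theorem 3.1]{FMS}, or an equivariant triangulation and a Lefschetz formula
for periodic maps, as in \cite[\S5]{IN}. For $X=\PP^n$, Hu \cite{Hu1} has a
recursive proof based on Lawson's retraction of cycles onto cones and on the
additivity of the ordinary Euler characteristic for noncompact varieties.

In this paper we prove (\ref{formula}), in its full generality, from one
observation. In suitable Chow coordinates the fixed set is cut out by equations
$y_ay_b=0$, and {\em imposing one such equation does not change the Euler
characteristic}. The reason is that the part removed splits into the set $Z$
where $y_a/y_b$ is real and positive, and a copy of $Z\times(0,2\pi)$ swept out
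by rotating $Z$. The cells of the two pieces cancel in pairs. This is
Lemma~\ref{cut}, and the formula follows in Theorem~\ref{main}.

The proof uses no fixed point theorem, orbit space, slice or equivariant
triangulation, and it never examines a stabilizer. Besides the basic properties
of Chow varieties, which are needed to state (\ref{formula}), we quote only the
ordinary triangulation theorem and the fact that $\chi$ can be computed by
counting cells. Section 1 contains the definitions and Section 2 the proof.
Sections 3 and 4 give consequences and examples.

\medskip
{\bf Credits:} The theorem, the count of invariant cycles, and the deductions in
Section 3 are Elizondo's. He attributes the formulation in terms of monoid rings
to E.~Bifet. The idea of passing to invariant cycles is due to Lawson and Yau.
Rotating a page of an open book is a classical device, familiar from Milnor's
treatment of weighted homogeneous polynomials \cite[\S9]{Mi}; see \cite{DACA}
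for Euler characteristics of semialgebraic open books. Our contribution is only
to obtain (\ref{fixed}) by applying this device to one pair of Chow coordinates
at a time.

\section{Cycles and Their Euler Series}

Let $j:X\hookrightarrow\PP^n$ be a complex projective variety, possibly singular
or reducible, and let $0\le p\le\dim X$. A {\bf cycle} will be a finite sum
$c=\sum m_VV$ of irreducible $p$-dimensional subvarieties of $X$ with integers
$m_V\ge0$. The zero cycle is allowed. The classes $[c]$ form a submonoid $C$ of
$H_{2p}(X,\ZZ)$. Define the {\bf degree} of $\lambda\in C$ by
$j_*\lambda=(\deg\lambda)[\PP^p]$, so that $\deg[c]=\sum m_V\deg V$.

Let $W_d$ be the space of polynomials in $p+1$ linear forms
$u_0,\dots,u_p\in(\CC^{n+1})^*$ that are homogeneous of degree $d$ in each form.
The {\bf Chow form} $F_V\in W_{\deg V}$ of an irreducible $V$ is the irreducible
polynomial, unique up to a scalar, that vanishes exactly when $u_0,\dots,u_p$
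have a common zero on $V$. Put $F_c=\prod F_V^{m_V}$. We use two standard facts.

\begin{itemize}
\item[(A)] The map $c\mapsto[F_c]$ identifies the cycles of degree $d$ on $X$
with a Zariski closed subset $\Ch_{p,d}(X)$ of $\PP(W_d)$, the
{\bf Chow variety} (\cite{CW}, \cite[\S I.3]{Ko}).
\item[(B)] Cycles in the same connected component of $\Ch_{p,d}(X)$ are
algebraically equivalent, and so have the same integral homology class
(\cite[\S1]{Fr}, \cite[\S19.1]{Fu}).
\end{itemize}

For $\lambda\in C$ of degree $d$, let $\Ch_\lambda\subset\Ch_{p,d}(X)$ be the
set of cycles of class $\lambda$, with the complex topology.

\begin{lemma}\label{components}
Each $\Ch_\lambda$ is a union of connected components of $\Ch_{p,d}(X)$ and is
Zariski closed. The monoid $C$ has finitely many elements of each degree.
\end{lemma}
{\bf Proof:} By (A), $\Ch_{p,d}(X)$ has finitely many connected components, all
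Zariski closed. By (B), the class is constant on each of them. \qed

It follows that an element of $C$ is a sum of two elements in only finitely many
ways. Hence the formal sums $\sum_{\lambda\in C}a_\lambda e_\lambda$ with
$a_\lambda\in\ZZ$ form a ring $\ZZ[[C]]$ under the rule
$e_\lambda e_\mu=e_{\lambda+\mu}$, with unit $e_0$. The finite sums form a
subring $\ZZ[C]$.

\begin{definition}
The {\bf Euler series} of $X$ in dimension $p$ is
$$
E_p=\sum_{\lambda\in C}\chi(\Ch_\lambda)\,e_\lambda\;\in\;\ZZ[[C]].
$$
It is called {\bf rational} if it equals $P/Q$ for some $P,Q\in\ZZ[C]$.
\end{definition}

\section{Varieties with a Linear Torus Action}

We need the triangulation theorem \cite[Theorem 9.2.1]{BCR} in the following
form.
\begin{itemize}
\item[(C)] If $A\subset B\subset Y$ are compact semialgebraic sets, then $Y$ has
a finite triangulation in which $A$ and $B$ are subcomplexes.
\end{itemize}
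It applies in complex projective space. Indeed, the functions
$$
h_{ab}(y)=\frac{y_a\overline{y_b}}{|y_0|^2+\dots+|y_M|^2}
$$
identify $\PP^M$ with the real algebraic set of Hermitian projectors of trace
one. A Zariski closed subset of $\PP^M$ becomes a real algebraic subset, defined
by asking each column of the projector to satisfy its homogeneous equations.

\begin{lemma}\label{cut}
Let $T=(\CC^*)^r$ act on $\PP^M$ with weights $w_0,\dots,w_M\in\ZZ^r$, that is,
by $t\cdot y=[t^{w_0}y_0:\dots:t^{w_M}y_M]$. Let $Y\subset\PP^M$ be Zariski
closed and invariant. If $w_a\ne w_b$, then
$$
\chi(Y)=\chi\bigl(Y\cap\{y_ay_b=0\}\bigr).
$$
\end{lemma}
{\bf Proof:} Let $h:Y\to\CC$ be the restriction of $h_{ab}$, and put
$$
A=h^{-1}(0)=Y\cap\{y_ay_b=0\},\qquad B=h^{-1}\bigl([0,\infty)\bigr).
$$
Choose $v\in\RR^r$ with $\langle w_a-w_b,v\rangle=1$. For $\theta\in\RR$, the
element $g_\theta=(e^{i\theta v_1},\dots,e^{i\theta v_r})$ of $T$ satisfies
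$h(g_\theta y)=e^{i\theta}h(y)$. Therefore
\begin{equation}\label{sweep}
(B\setminus A)\times(0,2\pi)\longrightarrow Y\setminus B,
\qquad (y,\theta)\longmapsto g_\theta y,
\end{equation}
is a homeomorphism. Its inverse sends $y$ to $(g_{-\theta}y,\theta)$, where
$\theta$ is the argument of $h(y)$ in $(0,2\pi)$.

Taking one-point compactifications in (\ref{sweep}), we see that $Y/B$ is
homeomorphic to the reduced suspension $\Sigma(B/A)$. (As usual, collapsing the
empty set means adding a base point.) Triangulate $A\subset B\subset Y$ by (C).
Apart from the base points, $Y/B$ has a $k$-cell for each $k$-simplex of $Y$ not
in $B$, and $\Sigma(B/A)$ has a $(k+1)$-cell for each $k$-simplex of $B$ not in
$A$. The two spaces have the same Euler characteristic, so
$$
\chi(Y)-\chi(B)=-\bigl(\chi(B)-\chi(A)\bigr).
$$
Thus $\chi(Y)=\chi(A)$. \qed

An action of $T$ on $X\subset\PP^n$ is {\bf linear} if it is induced by an
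algebraic representation of $T$ on $\CC^{n+1}$.

\begin{theorem}[Elizondo]\label{main}
Let an algebraic torus $T$ act linearly on the projective variety $X$. Suppose
that only finitely many irreducible $p$-dimensional subvarieties are invariant,
and call them $V_1,\dots,V_N$. Then
$$
E_p=\prod_{i=1}^{N}\frac{1}{1-e_{[V_i]}} .
$$
In particular, $E_p$ is rational.
\end{theorem}
{\bf Proof:} Fix $\lambda\in C$, of degree $d$. By the definition of the Chow
form, $F_{tc}$ is proportional to $F_c(u_0\circ t,\dots,u_p\circ t)$ for
$t\in T$. So $T$ acts on $\Ch_{p,d}(X)$ through a representation on $W_d$.
Choose coordinates $y_0,\dots,y_M$ on $W_d$ in which it is diagonal, with
weights $w_0,\dots,w_M$. Since $T$ is connected, Lemma~\ref{components} shows
that $\Ch_\lambda$ is Zariski closed and invariant.

A point of $\PP(W_d)$ is fixed exactly when all its nonzero coordinates have the
same weight, that is, when
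$$
y_ay_b=0\qquad\mbox{for all $a,b$ with $w_a\ne w_b$.}
$$
Impose these equations on $\Ch_\lambda$ one after another. At each step the set
remains Zariski closed and invariant, and by Lemma~\ref{cut} it keeps its Euler
characteristic. Hence $\chi(\Ch_\lambda)=\chi(\Ch_\lambda^T)$.

If $T$ fixes a cycle, it permutes the finitely many components of that cycle.
The permutations are trivial, because a divisible group has no nontrivial finite
quotient. So $\Ch_\lambda^T$ consists of the cycles $\sum m_iV_i$ of class
$\lambda$. These are finite in number, since $\sum m_i\deg V_i=d$. We conclude
that
$$
\chi(\Ch_\lambda)=
\#\Bigl\{(m_1,\dots,m_N)\in\ZZ_{\ge0}^N:\ \sum m_i[V_i]=\lambda\Bigr\}.
$$
This is the coefficient of $e_\lambda$ in
$\prod_i\bigl(1+e_{[V_i]}+e_{[V_i]}^2+\cdots\bigr)$. The $i$-th factor is well
defined because $\deg V_i>0$, and it is the inverse of $1-e_{[V_i]}$. \qed

\section{Toric Varieties}

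For completeness we deduce the toric statements of \cite{El}. Let $X$ be a
projective toric variety, embedded so that its torus $T$ acts linearly. The index
$p$ still denotes dimension.

\begin{proposition}\label{toric}
Formula {\rm(\ref{formula})} holds for $X$, with $V_1,\dots,V_N$ the closures of
the $p$-dimensional orbits.
\end{proposition}
{\bf Proof:} An invariant subvariety is the union of the closures of the finitely
many orbits that it contains. If it is irreducible, it equals one of these
closures. Now apply Theorem~\ref{main}. \qed

Suppose also that $X$ is smooth. Then $H_T^*(X,\ZZ)$ is the polynomial ring on
the rays of the fan, modulo the products of rays that do not span a cone of the
fan. The equivariant class $[V_i]_T$ is the product of the rays of the cone
belonging to $V_i$ (see \cite{BDP}). Let $C_T$ be the monoid generated by the
$[V_i]_T$, and let $\Ch^T_\xi$ be the set of invariant cycles of class
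$\xi\in C_T$. The {\bf equivariant Euler series} is
$E_p^T=\sum_\xi\chi(\Ch_\xi^T)\,e_\xi$.

\begin{theorem}[Elizondo]
For a smooth projective toric variety,
$$
E_p^T=\prod_{i=1}^N\frac{1}{1-e_{[V_i]_T}} .
$$
The map $[V_i]_T\mapsto[V_i]$ induces a ring homomorphism
$J:\ZZ[[C_T]]\to\ZZ[[C]]$, and $J(E_p^T)=E_p$.
\end{theorem}
{\bf Proof:} The $[V_i]_T$ are distinct monomials outside a monomial ideal, so
they are linearly independent. Thus $C_T$ is free on them and each $\Ch_\xi^T$ is
a single point, which gives the product. The map $C_T\to C$ has finite fibres
because each $\deg V_i$ is positive. Summing coefficients over these fibres
defines $J$, and Proposition~\ref{toric} gives $J(E_p^T)=E_p$. \qed

\section{Three Examples}

\noindent{\bf I) Pairs of points on $\PP^1$}

Here the cuts can be followed by hand. The Chow variety $\Ch_{0,2}(\PP^1)$ is the
plane of binary quadratic forms, on which $\CC^*$ acts with weights $0,1,2$.
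Imposing $y_0y_2=0$ leaves two lines that meet. Imposing $y_0y_1=0$ next leaves a
line and a point off it. Finally $y_1y_2=0$ leaves the three invariant cycles.
The Euler characteristic is $3$ at every stage. The first cut removes free orbits
together with an orbit whose stabilizer is $\{\pm1\}$, and the proof does not
have to distinguish them.

\medskip
\noindent{\bf II) Projective space}

The $p$-dimensional orbit closures in $\PP^n$ are the $\binom{n+1}{p+1}$
coordinate $p$-planes. With $t=e_{[\PP^p]}$ we recover the formula of Lawson and
Yau,
$$
\sum_{d\ge0}\chi\bigl(\Ch_{p,d}(\PP^n)\bigr)\,t^d=(1-t)^{-\binom{n+1}{p+1}} .
$$

\medskip
\noindent{\bf III) Curves on a quadric fourfold}

Let $X\subset\PP^5$ be the quadric $x_1x_{-1}+x_2x_{-2}+x_3x_{-3}=0$, which is
not toric. Let $(\CC^*)^3$ multiply $x_{\pm k}$ by $t_k^{\pm1}$. No three of the
six weights are collinear, so a point with three or more nonzero coordinates has
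an orbit of dimension at least two. An invariant irreducible curve is therefore a
coordinate line. Twelve of the fifteen coordinate lines lie on $X$, and they all
represent the same generator of $H_2(X,\ZZ)\cong\ZZ$. Writing $t$ for its
monomial, we obtain
$$
E_1=(1-t)^{-12}.
$$

\end{document}
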